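# One-dimensional pullback attractors and sharp criteria for forwards attraction in critical non-autonomous parabolic equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Langa, Obaya and Sanz gave sufficient conditions for the pullback attractor of a linear-dissipative parabolic equation with null upper Lyapunov exponent to attract forwards. We prove that every section of the attractor is a point or a strongly ordered $C^1$ arc, and that forwards attraction can fail only at its endpoints. This needs no sublinearity, oddness, linear zone or recurrence, and it persists for small positive exponents. We deduce a necessary and sufficient condition for forwards attraction. It is valid for all sublinear nonlinearities, and for all nonlinearities when the running maximum of the principal cocycle grows slowly. We show that it fails for every autonomous nonlinearity that is not sublinear. We also give an exact criterion for the critical Chafee–Infante equation.

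## 1. Setting and results

Let $U$ be a bounded connected smooth Euclidean domain, and let $p\mapsto p\cdot t$ be a continuous flow on a compact metric space $P$. Consider

$$u_t=\Delta u+h(p\cdot t,x)u+g(p\cdot t,x,u) \tag{1}$$

with Dirichlet, Neumann or Robin conditions (the Robin coefficient is smooth and nonnegative). Solutions $u(t,p,z)$ are mild solutions in $X=C(\bar U)$, or $C_0(\bar U)$ in the Dirichlet case, with the sup norm. The functions $h,g,g_y$ are continuous. We always assume:

**(H)** $g(p,x,0)=g_y(p,x,0)=0$, $\;yg(p,x,y)\le0$, and $g/y\to-\infty$ uniformly as $|y|\to\infty$.

Some results also use:

**(Z)** There is $r_0\ge0$ such that $g(p,x,y)=0$ if and only if $|y|\le r_0$.

Put $f=-g/y\ge0$, with $f=0$ at $y=0$. We call $g$ *sublinear* if $f(p,x,\lambda y)\ge f(p,x,y)$ for all $\lambda>1$ and all $y$. It is *strictly sublinear* if the inequality is strict for $|y|>r_0$.

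Fix $K\ge\|h\|_\infty$, and fix $R$ with $f\ge K+1$ for $|y|\ge R$. By comparison, $\mathcal B=\{\|z\|\le R\}$ is positively invariant and absorbs bounded sets uniformly in $p$. The section $A(p)\subset\mathcal B$ of the pullback attractor consists of the values at time $0$ of the bounded entire solutions [1]. We say that *forwards attraction holds at $p$* if

$$\sup_{z\in B}\operatorname{dist}\big(u(t,p,z),A(p\cdot t)\big)\to0\quad(t\to\infty)$$

for every bounded $B\subset X$.

Let $\varphi$ be the positive principal eigenfunction of $-\Delta$, with $\|\varphi\|=1$ and eigenvalue $\lambda_1$. Write $z\gg0$ if $z\ge\varepsilon\varphi$ for some $\varepsilon>0$.

Let $\phi(t,p)$ be the solution operator of (1) with $g=0$. Its upper Lyapunov exponent is $\lambda_P=\lim_{t\to\infty}t^{-1}\ln\sup_p\|\phi(t,p)\|$. For fixed $p$, this linear equation has a unique positive entire solution $E$ with $\|E(0)\|=1$ (see §2). The function $c(t)=\|E(t)\|$ is the cocycle $c(t,p)$ of [6]. Set

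$$L^\pm=\limsup_{t\to\pm\infty}c(t),\qquad S=\sup_{\mathbb R}c,\qquad M(t)=\max_{[0,t]}c .$$

We say that $p$ has *slow records* if $M(t+1)/M(t)\to1$. This is automatic when $L^+<\infty$.

### Previously known results

Langa, Obaya and Sanz [6], building on [2, 3], assume that $P$ is minimal, uniquely ergodic and aperiodic, that $\lambda_P=0$, and that $g$ is odd and satisfies (Z) with $r_0>0$. If $\ln c$ is bounded, they obtain forwards attraction at every $p$. Otherwise they prove the following.

- Forwards attraction holds if $L^+=0$. When $L^-=\infty$, this is also necessary (Proposition 4.10).
- Forwards attraction and Li–Yorke chaos hold if $L^-<\infty$ and the cocycle is recurrent at $\pm\infty$ at every point of the orbit of $p$ (Theorems 4.18, 4.23). These hypotheses force $L^-=L^+=S<\infty$.
- Forwards attraction holds if $g$ is strictly sublinear and $L^-<L^+=\infty$ (Theorem 5.3).
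- Nonzero elements of $A(p)$ are $\gg0$ or $\ll0$ (Theorem 4.21). If $g$ is strictly sublinear, $A(p)$ is strongly ordered (Proposition 5.2).

Obaya and Sanz [7] extended the study of the attractor to compact base flows and to $r_0=0$. For $r_0>0$ they characterize nontrivial sections by $L^-<\infty$. For $r_0=0$ they give an integrability condition on $c$ that is sufficient for $A(p)\ne\{0\}$. They prove necessity for Neumann or Robin conditions under spectral restrictions.

To my knowledge, these are the best previous results on the questions treated here.

### New results

**Theorem 1.** Assume only (H). There are $\lambda_*,\gamma>0$, depending only on $U$, the boundary condition, $g$ and $K$, such that the following hold for every $p$ whenever $\lambda_P\le\lambda_*$.

(a) Distinct points of $A(p)$ are strongly ordered, and $A(p)$ is a point or a $C^1$ arc. Denote the endpoints of $A(p\cdot t)$ by $a(t)\le0\le b(t)$.

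(b) There is $N$, independent of $p$, such that every solution with $u(0)\in\mathcal B$ satisfies
$$0\le\operatorname{dist}(u(t),A(p\cdot t))-\max\{\|(u(t)-b(t))^+\|,\|(a(t)-u(t))^+\|\}\le Ne^{-\gamma t}.$$
Unless $u(t)\gg b(t)$ or $u(t)\ll a(t)$ for some $t$, there is a solution $v$ in the attractor with $\|u(t)-v(t)\|\le Ne^{-\gamma t}$ for all $t\ge0$.

(c) Forwards attraction holds at $p$ if and only if $u-b\to0$ whenever $u(0)\ge b(0)$, and $u-a\to0$ whenever $u(0)\le a(0)$.

**Theorem 2.** Assume (Z) with $r_0>0$, and $\lambda_P\le0$. Forwards attraction holds if $L^+=0$. Suppose $L^+>0$, and consider the condition

$$\limsup_{t\to\infty}\|a(t)\|\ge r_0\quad\text{and}\quad\limsup_{t\to\infty}\|b(t)\|\ge r_0. \tag{$\star$}$$

(a) Condition $(\star)$ is necessary for forwards attraction. It is also sufficient if $p$ has slow records or $g$ is sublinear.

(b) The following cases are exhaustive.

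| Behaviour of $c$ | Condition $(\star)$ |
|---|---|
| $L^+=S<\infty$, or $L^-<L^+=\infty$ | holds for every $g$ |
| $L^-=\infty$, or both $L^+\le L^-$ and $L^+<S$ | fails for every $g$ |
| $L^-<L^+<S$ | holds for some strictly sublinear $g$, and can fail for others |

(c) If $p$ has slow records and $L^+=\infty$, every solution with $0\le u(0)\ne0$ satisfies
$$\big\|u(t)-r_0E(t)/M(t)\big\|\to0.$$

(d) If $p$ has slow records or $g$ is sublinear, the pullback attractor is Li–Yorke chaotic if and only if $S<\infty$ and $\liminf_{t\to\infty}c(t)=0$.

As in [6], Li–Yorke chaos means that $A(p)$ has an uncountable subset in which any two distinct points give solutions with $0=\liminf\|u-v\|<\limsup\|u-v\|$ as $t\to\infty$.

The next theorem shows that sublinearity is exactly the right hypothesis on $g$.

**Theorem 3.** Let $g=g(y)$ satisfy (Z) with $r_0>0$, and impose Neumann conditions. The following are equivalent.

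(i) $g$ is sublinear.

(ii) Forwards attraction holds for every almost periodic coefficient $h=h(t)$ of mean zero for which $L^-<L^+=\infty$.

The last theorem includes the Chafee–Infante nonlinearity $g=-y^3$, with $\sigma=2$.

**Theorem 4.** Assume (Z) with $r_0=0$, and $\lambda_P\le\lambda_*$. Suppose $g$ is strictly sublinear and $f$ lies between two positive multiples of $|y|^\sigma$ near $y=0$, where $\sigma>0$. For all three boundary conditions, forwards attraction holds at $p$ if and only if

$$\int_{-\infty}^0c^\sigma<\infty\qquad\text{or}\qquad\lim_{t\to\infty}\frac{c(t)^\sigma}{1+\int_0^tc^\sigma}=0.$$

The first alternative is equivalent to $A(p)\neq\{0\}$.

The main new tool is Lemma 6, which bounds the total dissipation by the logarithmic growth of $c$. It replaces the spectral gap condition on the Lipschitz constant of $g$ that an inertial manifold argument would require.

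For $r_0>0$ and $\lambda_P\le0$, one regime has no criterion here more explicit than Theorem 1(c): $g$ is not sublinear, $L^-<L^+=\infty$, and the records are not slow. By Theorem 3, $(\star)$ is not sufficient there.

## 2. Linear estimates

Unless stated otherwise, constants $C$ and those implicit in $\asymp$ depend only on $U$, the boundary condition, $g$ and $K$. Write $|z|_1=\int_U|z|\varphi$, and abbreviate $g(p\cdot t,x,u(t,x))$ to $g(u)$.

Let $\Phi_V(t,s)$ be the evolution operator of $w_t=\Delta w+Vw$, where $V$ is continuous and $|V|\le K_1:=K+\max_{|y|\le R}|g_y|$. On nonnegative functions, $\Phi_V(t,s)$ lies between the operators $e^{\mp K_1(t-s)}e^{(t-s)\Delta}$.

The heat kernel at time $1$ lies between two positive multiples of $\varphi(x)\varphi(x')$. For Dirichlet conditions this is intrinsic ultracontractivity [4]. For the other conditions, the kernel and $\varphi$ are continuous and positive up to the boundary. Hence there is $C_0>1$ such that, for $z\ge0$,

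$$C_0^{-1}|z|_1\varphi\le\Phi_V(t+1,t)z\le C_0|z|_1\varphi, \tag{2}$$

$$|\Phi_V(t,s)z|_1\asymp|z|_1\qquad(0\le t-s\le1). \tag{3}$$

These estimates hold for any other bound on $V$, with different constants.

Call $z$ *unsigned* if neither $z\gg0$ nor $z\ll0$. Both relations persist under $\Phi_V$, so a solution that is unsigned at time $t$ is unsigned at all earlier times. The next lemma is a form of exponential separation [5, 8]. We include a proof to make the constants explicit.

**Lemma 5.** Let $\theta=(C_0^4-1)/(C_0^4+1)$. If $w(t)=\Phi_V(t,s)w(s)$ is unsigned, then, pointwise,
$$|w(t)|\le\theta^{\lfloor t-s\rfloor}\,\Phi_V(t,s)|w(s)|.$$

*Proof.* For $s\le\tau\le t-1$, put $\mu_\pm=|w(\tau)^\pm|_1$ and $W_\pm=\Phi_V(\tau+1,\tau)w(\tau)^\pm$. Since $W_+-W_-$ is unsigned, (2) gives $\mu_\pm\le C_0^2\mu_\mp$, and then $W_\pm\le C_0^4W_\mp$. Thus $|W_+-W_-|\le\theta(W_++W_-)$. Iterate, and use $|\Phi_Vz|\le\Phi_V|z|$ on the last fractional interval. ∎

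If $V$ is defined for all times, there is a positive entire solution, unique up to a factor. For existence, normalize $\Phi_V(\cdot,-n)\varphi$ at time $0$ and pass to a limit using (2), (3) and parabolic compactness. For uniqueness, normalize two such solutions by $|W_1(t)|_1=|W_2(t)|_1$. Their difference is unsigned at time $t$, so Lemma 5 gives $|W_1(t)-W_2(t)|\le\theta^n(W_1(t)+W_2(t))$ for every $n$.

This yields $E$. Reversing time, it also yields a positive entire solution $\psi$ of $-\psi_t=\Delta\psi+h\psi$. Put $m_w(t)=\int_Uw(t)\psi(t)$. By duality,

$$w_t=\Delta w+hw+G\quad\Longrightarrow\quad m_w'=\int_UG\psi. \tag{4}$$

Normalize $\psi$ so that $m_E\equiv1$. By (2) and (3),

$$E\asymp c\,\varphi,\qquad\psi\asymp\varphi/c,\qquad c(t)\asymp c(s)\ \text{ for }|t-s|\le1. \tag{5}$$

Moreover, every nonnegative solution of $w_t=\Delta w+Vw$ satisfies, after one unit of time,

$$w(t)\asymp c(t)\,m_w(t)\,\varphi. \tag{6}$$

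This applies to nonnegative solutions of (1) in $\mathcal B$, with $V=h-f(u)$.

## 3. Proof of Theorem 1

For $s\le t$, put $\Gamma(s,t)=\ln\big(\max_{[s,t]}c\,/\,c(s)\big)\ge0$. For every $\Lambda>\max(\lambda_P,0)$ there is $N_\Lambda$, depending on $h$ but not on $p$, such that

$$\Gamma(s,t)\le\Lambda(t-s)+N_\Lambda. \tag{7}$$

**Lemma 6.** Every solution $u$ of (1) lying in $\mathcal B$ on $[s,t]$ satisfies
$$\int_s^t|g(u)|_1\,d\tau\le C\,(1+\Gamma(s,t)).$$

*Proof.* Put $I(\tau)=\int_\tau^t\int_U|g(u)|\psi$. For fixed $\tau$, let $W=\Phi_{h-f(u)}(\cdot,\tau)|u(\tau)|$. Then $W\ge|u|$, so (4) gives
$$m_W'=-\int_Uf(u)W\psi\le-\int_U|g(u)|\psi .$$
Hence $I(\tau)\le m_W(\tau)\le C/c(\tau)$.

Let $\bar c=\max_{[s,t]}c$. Then $I+1/\bar c\le C/c$ on $[s,t]$. By (5),
$$|g(u)|_1\le-C\,c\,I'\le-C\frac{I'}{I+1/\bar c}.$$
The integral of the right side is $C\ln(1+\bar cI(s))\le C\ln(1+C\bar c/c(s))$. ∎

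**Proposition 7.** Define $\gamma$ by $\theta=e^{-2\gamma}$. There is $\kappa>0$, with the same dependence as $C$, with the following property. If $u,v$ are solutions in $\mathcal B$ on $[s,t]$ and $u(t)-v(t)$ is unsigned, then
$$\|u(t)-v(t)\|\le C\,e^{-\frac32\gamma(t-s)+\kappa\Gamma(s,t)}\,\|u(s)-v(s)\|.$$

*Proof.* We may assume $t\ge s+1$. The difference $w=u-v$ solves $w_t=\Delta w+(h+q)w$, where
$$q=\int_0^1g_y(v+\eta(u-v))\,d\eta.$$

Regard $q$ as a continuous function on $P\times\bar U\times[-R,R]^2$. It vanishes wherever $g(u)=g(v)=0$. If $u\ne v$, this holds because $q$ is the difference quotient. If $u=v\neq0$, the sign condition makes $u$ a local extremum of $g$. If $u=v=0$, it is part of (H). By compactness, for every $\varepsilon>0$,

$$|q|\le\varepsilon+C_\varepsilon(|g(u)|+|g(v)|). \tag{8}$$

Let $W=\Phi_{h+q}(\cdot,s)|w(s)|$. By (4)–(6), $m_W'\le C|q|_1m_W$ on $[s+1,t]$. Also $m_W(s+1)\le C\|w(s)\|/c(s)$. Therefore
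$$\|W(t)\|\le C\frac{c(t)}{c(s)}\exp\Big(C\int_s^t|q|_1\Big)\|w(s)\|.$$

By (8) and Lemma 6, the exponent is at most $C\varepsilon(t-s)+C_\varepsilon'(1+\Gamma(s,t))$. Choose $\varepsilon$ with $C\varepsilon=\gamma/2$, use $c(t)/c(s)\le e^{\Gamma(s,t)}$, and apply Lemma 5. ∎

Set $\lambda_*=\gamma/(4\kappa)$ and assume $\lambda_P\le\lambda_*$. By (7) with $\Lambda=2\lambda_*$, solutions in $\mathcal B$ satisfy

$$u(t)-v(t)\text{ unsigned}\quad\Longrightarrow\quad\|u(t)-v(t)\|\le Ne^{-\gamma(t-s)}, \tag{9}$$

with $N$ independent of $p$.

**Part (a).** Apply (9) to two bounded entire solutions and let $s\to-\infty$. If their difference is unsigned at time $0$, it is unsigned at every $t\le0$, and so it vanishes at every $t\le0$. Thus distinct points of $A(p)$ are strongly ordered, and each point lies on a unique bounded entire solution.

The set $A(p)=\bigcap_{n\ge1}\overline{u(n,p\cdot(-n),\mathcal B)}$ is a nested intersection of compact connected sets, so it is connected. The functional $\pi z=\int_Uz\varphi$ is injective on it. Hence $\pi$ maps $A(p)$ homeomorphically onto a compact interval.

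To see that the inverse is $C^1$, let $z_n\ne\tilde z_n$ both tend to $z$ in $A(p)$. By compactness and uniqueness, their entire solutions $v_n,\tilde v_n$ converge locally uniformly to the entire solution $v$ through $z$. The functions
$$W_n=\frac{v_n-\tilde v_n}{\pi(z_n-\tilde z_n)}$$
are positive entire solutions of linear equations whose potentials converge locally uniformly to $h+g_y(v)$. They satisfy $|W_n(0)|_1=1$. By (2), (3) and compactness, they converge to the unique positive entire solution of the limit equation with this normalization. So the two-point difference quotients converge at every point, to a nonzero limit. This proves $C^1$ regularity.

By invariance and comparison, $a$ and $b$ are entire solutions. Since $0\in A(p)$, either $b\equiv0$ or $b(t)\gg0$ for all $t$, and similarly for $a$.

**Part (b).** The lower bound holds because $a(t)\le z\le b(t)$ on $A(p\cdot t)$. It is an equality if $u(t)\gg b(t)$ or $u(t)\ll a(t)$.

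Otherwise, there is $z\in A(p\cdot t)$ with $u(t)-z$ unsigned. Take $z=b(t)$ if $\pi u(t)>\pi b(t)$, take $z=a(t)$ if $\pi u(t)<\pi a(t)$, and in the remaining case choose $z$ with $\pi z=\pi u(t)$. Now (9) gives the upper bound.

If this second situation occurs at every time, choose solutions $v_n$ in the attractor with $u(n)-v_n(n)$ unsigned. Then $\|u(t)-v_n(t)\|\le Ne^{-\gamma t}$ on $[0,n]$. A limit point of $v_n(0)$ gives $v$.

**Part (c).** Necessity holds because $\operatorname{dist}(u(t),A(p\cdot t))=\|u(t)-b(t)\|$ when $u\ge b$, and likewise when $u\le a$.

For sufficiency, let $B$ lie in the ball of radius $\varrho\ge R$. Choose $z_0\in X$ with $b(0)\le z_0\le2\varrho$ and $z_0=2\varrho$ outside a thin neighbourhood of $\partial U$. Uniformly for $z\in B$, the quantity $|(z_0-z)^+|_1$ is bounded below, while $|(z_0-z)^-|_1$ is as small as we wish. Apply (2), with the bound on the potential corresponding to radius $2\varrho$. It gives $u(t,p,z)\le u(t,p,z_0)$ for $t\ge1$.

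Thus $\|(u(t,p,z)-b(t))^+\|\to0$ uniformly on $B$. The same argument applies below $a$. Apply (b) from a time at which $B$ has entered $\mathcal B$. ∎

## 4. Positive solutions

Assume (Z). A *positive solution* is a solution of (1) with $0\le u(0)\ne0$. For such a solution,

$$m_u'=-\int_U|g(u)|\psi\le0. \tag{10}$$

Statements about negative solutions and about $a$ follow on replacing $g(y)$ by $-g(-y)$.

By parabolic regularity, bounded solutions are uniformly continuous in $(t,x)$ away from their initial time. We use the following consequence of the Arzelà–Ascoli theorem:

**(U)** If $G(t,x)$ is bounded and uniformly continuous, and $\int_{J_k}|G|_1\to0$ for intervals $J_k$ of a fixed positive length, then $\sup_{J_k\times\bar U}|G|\to0$.

**Lemma 8.** Let $u$ be a positive solution and $t_k\to\infty$, or let $u$ be a bounded positive entire solution and $t_k\to-\infty$. Write $m=m_u$. Suppose that, for every $n\ge1$,

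$$c(t_k)\big(m(t_k-n)-m(t_k)\big)\to0. \tag{11}$$

Then $\limsup\|u(t_k)\|\le r_0$ and $\|u(t_k)-m(t_k)E(t_k)\|\to0$.

*Proof.* Fix $n$ and put $s_k=t_k-n$. By (5), (10), (11) and (U), $g(u)\to0$ uniformly on $[s_k,t_k]\times\bar U$. The first assertion follows from (Z). Duhamel's formula gives
$$u(t_k)=\Phi_h(t_k,s_k)u(s_k)+o(1).$$

Let $z_k=u(s_k)-m(s_k)E(s_k)$. By (5) and (6), $|z_k|\le Cm(s_k)E(s_k)$. The function $\Phi_h(t_k,s_k)z_k$ is orthogonal to $\psi(t_k)$, so it is unsigned. By Lemma 5 and (11),
$$\|\Phi_h(t_k,s_k)z_k\|\le C\theta^nm(s_k)c(t_k)\le C\theta^n+o(1).$$
Using (11) again, $\limsup_k\|u(t_k)-m(t_k)E(t_k)\|\le C\theta^n$. Let $n\to\infty$. ∎

If $L^+<\infty$, then (11) holds along every sequence $t_k\to\infty$, since $m_u$ converges. Hence

$$u-m_u(\infty)E\to0,\qquad\limsup_{t\to\infty}\|u(t)\|=m_u(\infty)L^+\le r_0. \tag{12}$$

If $b\not\equiv0$ and $0<L^-<\infty$, monotonicity and the bound $m_b\le C/c$ show that $m_b(-\infty)$ is finite. The same argument then gives

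$$m_b(-\infty)L^-\le r_0. \tag{13}$$

**Lemma 9.** If $p$ has slow records and $L^+=\infty$, every positive solution satisfies $u-r_0E/M\to0$.

*Proof.* Write $m=m_u$ and $Q=mM$. For each $t$, choose $s\in[0,t]$ with $c(s)=M(t)$. Then $s\to\infty$ as $t\to\infty$, and for large $t$,
$$Q(t)\le Q(s)=m(s)c(s)\le C.$$
So $Q_*=\limsup Q$ is finite, and $Q(s_k)\to Q_*$ along times $s_k\to\infty$ with $c(s_k)=M(s_k)$. For fixed $n$,
$$0\le c(s_k)\big(m(s_k-n)-m(s_k)\big)=Q(s_k-n)\frac{M(s_k)}{M(s_k-n)}-Q(s_k).$$
The upper limit of the right side is at most $0$. Lemma 8 therefore gives $Q_*\le r_0$.

Conversely, $u(1)\ge\varepsilon E(1)$ for some $\varepsilon>0$. Take $t\ge1$ so large that $r_0/M(t)\le\varepsilon$. The function $\tau\mapsto r_0E(\tau)/M(t)$ solves (1) on $[1,t]$, so it lies below $u$ there. Thus $Q(t)\ge r_0$.

We have shown that $Q\to r_0$. Since $c\le M$ and the records are slow, (11) now holds along every sequence $t_k\to\infty$. Hence $u-mE\to0$. Finally, $\|mE-r_0E/M\|\le|Q-r_0|\to0$. ∎

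The next proof uses the order ratio $\lambda(t)$ employed in [6].

**Lemma 10.** Any two positive solutions satisfy $u-v\to0$ in each of these cases:

(i) $r_0>0$, $g$ is sublinear, $\lambda_P\le0$ and $L^+=\infty$;

(ii) $r_0=0$ and $g$ is strictly sublinear.

*Proof.* Constants here may depend on $u$ and $v$. For $t\ge1$, let $\lambda(t)=\inf\{\lambda\ge1:u(t)\le\lambda v(t)\}$, which is finite by (2). Put
$$G_\lambda(y)=\lambda g(y)-g(\lambda y),$$
which is nonnegative for $y\ge0$ and $\lambda\ge1$. For fixed $s\ge1$, the function $w=\lambda(s)v-u$ satisfies
$$w_t=\Delta w+(h+q)w+G_{\lambda(s)}(v),\qquad w(s)\ge0,$$
where $q$ is the difference quotient of $g$ between $\lambda(s)v$ and $u$. So $w\ge0$, and $\lambda(t)$ decreases to a limit $\lambda_\infty\ge1$. In particular, $q$ is bounded independently of $s$.

If $\lambda_\infty=1$, then $\|(u-v)^+\|\to0$. Suppose $\lambda_\infty>1$. By Duhamel's formula, (2) and (3),
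$$w(s+2)\ge C^{-1}\varphi\int_s^{s+1}|G_{\lambda(s)}(v)|_1.$$
Since $v\le C\varphi$, the integral is at most $C(\lambda(s)-\lambda(s+2))$, which tends to $0$. By (U), $G_{\lambda_\infty}(v)\to0$ uniformly.

In case (ii), this forces $v\to0$. Then $u\le\lambda(1)v\to0$ as well.

In case (i), $G_{\lambda_\infty}(r_0)=|g(\lambda_\infty r_0)|$ is uniformly positive. So for some $\varepsilon>0$ and $T$, the function $v$ omits $[r_0-\varepsilon,r_0+\varepsilon]$ on the connected set $[T,\infty)\times\bar U$. If $v>r_0+\varepsilon$ there, then $\int_T^t|g(v)|_1$ grows linearly, contradicting Lemma 6 and (7). If $v<r_0-\varepsilon$ there, then $v$ solves the linear equation and dominates a positive multiple of $E$, contradicting $L^+=\infty$.

Thus $\|(u-v)^+\|\to0$ in both cases. Exchange $u$ and $v$ to finish. ∎

## 5. Proofs of Theorems 2 and 4

### Proof of Theorem 2

We use Theorem 1(c) and treat only $b$. If $L^+=0$, all positive solutions tend to $0$ by (12), so forwards attraction holds. Assume $L^+>0$.

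**Part (a).** Suppose forwards attraction holds but $\limsup\|b\|<r_0$. Let $u(0)=b(0)+\varphi$. Then $u\gg b$ at all times and $u-b\to0$. Both solutions eventually solve the linear equation, so $u-b\ge\varepsilon E$ for large $t$. This contradicts $L^+>0$.

Conversely, assume $(\star)$ and let $u(0)\ge b(0)$. Both $u$ and $b$ are positive solutions. If $L^+<\infty$, then (12) gives
$$r_0\le m_b(\infty)L^+\le m_u(\infty)L^+\le r_0.$$
Thus $m_u(\infty)=m_b(\infty)$, and $u-b\to0$. If $L^+=\infty$, use Lemma 9 or Lemma 10(i).

**Part (b).** We first recall why $b\not\equiv0$ if and only if $L^-<\infty$ [3, 7]. If $b\not\equiv0$, then $c(t)\le C/m_b(t)\le C/m_b(0)$ for $t\le0$. If $L^-<\infty$, a small multiple of $E$ solves (1) on $(-\infty,0]$ and extends to a bounded entire solution.

*First row.* If $L^+=S<\infty$, then $r_0E/S$ is a bounded entire solution. So $b\ge r_0E/S$, which gives $(\star)$. If $L^-<L^+=\infty$, then $b$ is positive and bounded. It cannot eventually solve the linear equation, so again $(\star)$ holds.

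*Second row.* If $L^-=\infty$, then $b\equiv0$. Suppose $L^+\le L^-<\infty$ and $(\star)$ holds. By (12) and (13),
$$m_b(\infty)=r_0/L^+\ge r_0/L^-\ge m_b(-\infty).$$
By (10), $m_b$ is constant and $g(b)\equiv0$. Hence $b=r_0E/L^+$, by uniqueness of positive entire solutions, and $\|b(t)\|\le r_0$ for all $t$. Therefore $S=L^+$.

*Third row.* Here $S<\infty$. Choose $L_0\in(L^-,L^+)$ and a smooth function $\eta$ with
$$\eta'<0,\qquad\eta(-\infty)=r_0/L_0,\qquad\eta(\infty)=r_0/L^+.$$
Put $\zeta=\eta E$. For each $y>r_0$, the set $J_y=\{t:\|\zeta(t)\|\ge y\}$ is compact. So
$$\omega(y)=\min\Big(1,\ \inf_{J_y}|\eta'|/\eta\Big)$$
is positive and nondecreasing on $(r_0,\infty)$. Define an even function $f$ by $f=0$ on $[0,r_0]$ and
$$f(y)=\varepsilon\int_{r_0}^y(y-s)\,\omega(s)\,ds\qquad(y>r_0).$$
Then $g=-yf(y)$ satisfies (H) and (Z) and is strictly sublinear.

For small $\varepsilon$ we have $f\le\omega$ on $(r_0,\sup\|\zeta\|]$, and hence $f(\zeta)\le-\eta'/\eta$ everywhere. So $\zeta$ is a bounded entire subsolution. Comparison and pullback attraction give $b\ge\zeta$, and $(\star)$ follows.

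To see that $(\star)$ can fail, take Neumann conditions and $h$ independent of $x$. Section 6 supplies such $h$ with $L^-<L^+<S$. Replace the above $g$ by $kg$, $k\ge1$; the radius $R$ can be kept fixed. Now $b$ is constant in $x$, being the pullback limit of solutions starting from the constant $R$. Thus $b=c\,m_b$.

If $(\star)$ holds, then $m_b\ge r_0/L^+$. Since $S>L^+$, there are $\delta>0$ and a time interval, both independent of $k$, on which $(1+\delta)r_0\le b\le R$. On that interval,
$$(\ln b)'\le K-k\min_{[(1+\delta)r_0,R]}f.$$
This is impossible for large $k$.

**Part (c)** is Lemma 9.

**Part (d).** If $S<\infty$ and $\liminf c=0$, any two of the solutions $sE$, $|s|\le r_0/S$, form a Li–Yorke pair.

Conversely, assume chaos. Then $A(p)\ne\{0\}$, so $L^-<\infty$. If $L^+=\infty$, Lemmas 9 and 10 show that any two solutions of the same sign are asymptotic. By Theorem 1(a), a set of pairwise Li–Yorke points then has at most three elements. So $S<\infty$. By (12), each solution in the attractor is asymptotic to a multiple of $E$. A Li–Yorke pair therefore requires $\liminf c=0$. ∎

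### Proof of Theorem 4

Here $f\asymp|y|^\sigma$ for $|y|\le R$. Let $u$ be a positive solution that has spent one unit of time in $\mathcal B$. By (5), (6) and (10), $-m_u'\asymp c^\sigma m_u^{1+\sigma}$. Equivalently,

$$(m_u^{-\sigma})'\asymp c^\sigma. \tag{14}$$

If $b\not\equiv0$, integration gives $\int_{-\infty}^0c^\sigma\le Cm_b(0)^{-\sigma}<\infty$.

Conversely, suppose this integral is finite. By (5), $c$ is bounded on $(-\infty,0]$. The solution $u_n$ with $u_n(-n-1)=R\varphi$ satisfies $m_{u_n}(-n)\ge C^{-1}/c(-n)$. By (14), $m_{u_n}(0)$ is bounded away from $0$. A limit point of $u_n(0)$ is then a nonzero nonnegative element of $A(p)$, so $b\not\equiv0$. The same statements hold for $a$.

If the integral is finite, Lemma 10(ii) and Theorem 1(c) give forwards attraction. If it is infinite, then $A(p\cdot t)=\{0\}$, and forwards attraction is equivalent to the decay of all positive and negative solutions. By (6) and (14), each such solution satisfies, for large $t$,
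$$\|u(t)\|^\sigma\asymp\frac{c(t)^\sigma}{1+\int_0^tc^\sigma},$$
with constants depending on $u$. This proves the criterion. ∎

## 6. Almost periodic examples and proof of Theorem 3

Suppose $\xi(0)=0$ and $\xi'$ is almost periodic with mean zero. Take the coefficient $\lambda_1+\xi'(t)$, and let $P$ be its hull. Then $P$ is minimal and uniquely ergodic, $\lambda_P=0$, and $c=e^\xi$. If $\xi$ is unbounded, $P$ is aperiodic, so this is the setting of [6].

### The new cases of Theorem 2 occur

Let $\alpha^\pm\ge0$, not both zero. Choose a smooth $10$-periodic function $\chi\ge0$ equal to $0$ on $[-0.1,0.1]$, to $\alpha^+$ on $[0.2,2]$, and to $\alpha^-$ on $[-2,-0.2]$. Put
$$\xi(t)=-\sum_{n\ge0}\chi(10^{-n}t).$$
Its derivative is a uniformly convergent sum of periodic functions of mean zero. For $\pm t\ge0.2$ we have $\xi(t)\le-\alpha^\pm$, with equality at $t=\pm10^k$. Thus
$$S=1,\qquad L^\pm=e^{-\alpha^\pm}.$$
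In particular, $\xi$ is not almost periodic, so it is unbounded by Bohr's theorem.

All three rows of the table arise in this way. If $\alpha^+=0<\alpha^-$, forwards attraction holds for every $g$, at a point covered by none of the criteria of [6]. If $\alpha^-=0<\alpha^+$, the pullback attractor is a nontrivial arc, and it attracts forwards for no $g$.

### Proof of Theorem 3

Theorem 2 gives (i)⇒(ii). Suppose $g$ is not sublinear. By symmetry, assume the failure occurs for $y>0$. We superpose periodic bumps, in the spirit of the classical cocycle examples of Poincaré and Besicovitch.

Put $F(\eta)=f(r_0e^\eta)$. This $C^1$ function vanishes for $\eta\le0$, is positive for $\eta>0$, and is not nondecreasing. Choose $0<d<\rho$ and $\omega>0$ with
$$F(\rho-d)>\omega>F(\rho).$$
For $h=\xi'$, the spatially constant positive solutions of (1) are $r_0e^{\xi-z}$, where

$$z'=F(\xi(t)-z). \tag{15}$$

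Solutions of (15) are nondecreasing.

**Step 1: one bump.** Let $\ell=\rho/\omega$ and $\beta_0(s)=\rho+\omega s$ on $[0,\ell]$. If $z'=F(\beta_0-z)$, then $\eta=\beta_0-z$ solves $\eta'=\omega-F(\eta)$. This solution strictly increases if $\eta(0)=\rho$, and strictly decreases if $\eta(0)=\rho-d$. Hence

$$z(0)\le0\ \Rightarrow\ z(\ell)<\rho,\qquad z(0)\ge d\ \Rightarrow\ z(\ell)>\rho+d. \tag{16}$$

Cut off $\beta_0$ very near the endpoints to obtain $\beta\in C_c^\infty(0,\ell)$ with $0\le\beta\le2\rho$, and with $\beta\ge\rho$ on a subinterval. By continuous dependence for the initial values $0$ and $d$, and monotonicity in the initial value, (16) remains true for $\beta$.

**Step 2: the coefficient.** Put $T_n=10^n\ell$, $t_0=0$ and $t_n=T_1+\dots+T_n$. Extend $\beta$ by zero to $[0,T_1]$, and then $T_1$-periodically. For $n\ge1$, choose smooth functions as follows.

- $B_n$ is $T_{n+1}$-periodic, $0\le B_n\le\rho$, and $B_n=\rho$ on $[t_n,t_n+\ell]$. It vanishes outside $[t_n-2^n\ell,\ t_n+\ell+2^n\ell]+T_{n+1}\mathbb Z$, and $\|B_n'\|_\infty=O(2^{-n})$.
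- $D_n$ is $T_{n+2}$-periodic, $0\le D_n\le n\rho$, and $D_n=n\rho$ on $[-T_{n+1},-T_n]$. It vanishes outside $[-2T_{n+1},-T_n/2]+T_{n+2}\mathbb Z$, and $\|D_n'\|_\infty=O(n10^{-n})$.

In particular,

$$B_n=0\text{ on }[-T_n,\ t_{n-1}+\ell],\qquad D_n=0\text{ on }[-T_n/2,\ 8T_{n+1}]. \tag{17}$$

For an integer $n_0$ to be chosen, set
$$\xi=\beta+\sum_{n\ge1}B_n-\sum_{n\ge n_0}D_n .$$
The sums are locally finite. The derivative $\xi'$ is a uniform limit of periodic functions of mean zero, and it is bounded independently of $n_0$. So we can fix $R>r_0e^\rho$ independently of $n_0$. We claim that, for all $k\ge0$,

$$\xi(t_k+s)=k\rho+\beta(s)\qquad(0\le s\le\ell), \tag{18}$$

$$\xi\le(k+1)\rho\quad\text{on }[t_k+\ell,\ t_{k+1}], \tag{19}$$

$$\xi\le2\rho\ \text{ on }(-\infty,-T_{n_0}],\qquad\xi\ge\beta\ \text{ on }[-T_{n_0}/2,0]. \tag{20}$$

For (18), note that $t_k\equiv t_n\pmod{T_{n+1}}$ when $n\le k$. So $B_1,\dots,B_k$ equal $\rho$ on $[t_k,t_k+\ell]$, and the other $B_n$ vanish there by (17). Also $t_k\equiv t_{\min(k,n+1)}\pmod{T_{n+2}}$ and $t_{n+1}<2T_{n+1}$, so every $D_n$ vanishes there.

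For (19), only $B_1,\dots,B_{k+1}$ can be nonzero on the interval. This proves the bound wherever $\beta=0$. At any other point, $t=t_k+iT_1+s$ with $0<s<\ell$ and $0<iT_1<T_{k+1}$. Let $j\in\{1,\dots,k\}$ be the largest index with $iT_1\in T_j\mathbb Z$. For $n=j$ and $n=j+1$,
$$t-s-t_n\in T_j\mathbb Z\setminus T_{j+1}\mathbb Z.$$
Its distance from $T_{n+1}\mathbb Z$ is therefore at least $T_j\ge(2^n+1)\ell$. So $B_j(t)=B_{j+1}(t)=0$, and $\xi(t)\le2\rho+(k-1)\rho$.

For (20), on $[-T_{n+1},-T_n]$ only $B_1,\dots,B_n$ can be nonzero, and $D_n=n\rho$ dominates their sum. The second inequality follows from (17).

By (18) and (20), $\xi(0)=0$ and $L^-<L^+=\infty$.

**Step 3: the position of $b$.** Since $L^-<\infty$, the solution $b$ is positive. It is spatially constant, being the pullback limit of solutions starting from $R$. Write $b=r_0e^{\xi-z_b}$ and $R'=\ln(R/r_0)$, so that $\xi-z_b\le R'$.

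Suppose $z_b(0)<d$. By (20), $-R'\le z_b<d$ on $[-T_{n_0}/2,0]$. On the part of this interval where $\beta\ge\rho$,
$$z_b'\ge\min_{[\rho-d,R']}F>0.$$
The measure of that part tends to infinity with $n_0$, whereas $z_b$ increases by at most $d+R'$. So we can fix $n_0$ large enough that $z_b(0)\ge d$.

**Step 4: failure of attraction.** By (16), (18) and the monotonicity of $z_b$, induction gives
$$z_b(t_k)\ge k\rho+d\qquad(k\ge0).$$

Let $u=r_0e^{\xi-z}$ be the solution with $z(0)=0$. If $z(t_k)\le k\rho$, then $z(t_k+\ell)<(k+1)\rho$ by (16) and (18). By (19), the constant $(k+1)\rho$ solves (15) on $[t_k+\ell,t_{k+1}]$. Hence $z(t_{k+1})\le(k+1)\rho$.

Since $\xi(t_k)=k\rho$, we obtain $u(t_k)\ge r_0$ and $b(t_k)\le r_0e^{-d}$. Therefore
$$\operatorname{dist}\big(u(t_k),A(p\cdot t_k)\big)\ge r_0(1-e^{-d})\qquad\text{for all }k,$$
and (ii) fails. ∎

**Remark.** Omit $\beta$ and replace $B_n$ by $B_n/n$ in this construction. Then $\ln M(t_k)=\rho\sum_{n\le k}1/n$. This gives an almost periodic example with slow records and $L^-<L^+=\infty$. For it, Theorem 2 gives forwards attraction for every $g$ satisfying (H) and (Z) with $r_0>0$.

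## References

1. A. N. Carvalho, J. A. Langa, J. C. Robinson, *Attractors for Infinite-Dimensional Non-Autonomous Dynamical Systems*, Springer, 2013.
2. T. Caraballo, J. A. Langa, R. Obaya, Pullback, forward and chaotic dynamics in 1D non-autonomous linear-dissipative equations, *Nonlinearity* 30 (2017).
3. T. Caraballo, J. A. Langa, R. Obaya, A. M. Sanz, Global and cocycle attractors for non-autonomous reaction-diffusion equations. The case of null upper Lyapunov exponent, arXiv:1712.05194.
4. E. B. Davies, B. Simon, Ultracontractivity and the heat kernel for Schrödinger operators and Dirichlet Laplacians, *J. Funct. Anal.* 59 (1984), 335–395.
5. J. Húska, P. Poláčik, M. V. Safonov, Harnack inequalities, exponential separation, and perturbations of principal Floquet bundles for linear parabolic equations, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 24 (2007), 711–739.
6. J. A. Langa, R. Obaya, A. M. Sanz, Forwards attraction properties in scalar non-autonomous linear-dissipative parabolic PDEs. The case of null upper Lyapunov exponent, arXiv:1909.07657.
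7. R. Obaya, A. M. Sanz, Non-autonomous scalar linear-dissipative and purely dissipative parabolic PDEs over a compact base flow, arXiv:2103.10448.
8. P. Poláčik, I. Tereščák, Exponential separation and invariant bundles for maps in ordered Banach spaces with applications to parabolic equations, *J. Dynam. Differential Equations* 5 (1993).
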